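\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\N{{\mathbb N}}
\def\bS{{\mathbf S}}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{An invariance principle for infinite stochastic series.\\ Quasi-analyticity and optimal rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider multilinear series $S(c,Z)=\sum_\alpha c(\alpha)\prod_{k\in\alpha}Z_k$ of unbounded degree, where the $Z_k$ are independent, standardized and satisfy Doeblin's condition. We estimate the total variation error made by replacing the $Z_k$ with Gaussian variables. The bound of Bally and Caramellino, known for finite series and moments of high order, is extended to infinite series and third moments. We then remove the cumulants from the problem. On a class of series defined by bounds on the derivatives, small influences imply invariance in total variation if and only if the Denjoy--Carleman condition holds. For Gevrey classes we find the exact order of the logarithm of the error. In particular, for geometrically decaying series with influence factor $\delta$, the worst error is $\exp(-\Theta(\sqrt{\log(1/\delta)}))$.
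\end{abstract}

\tableofcontents

\section{Introduction}

This paper deals with the stochastic series
\begin{equation}\label{I1}
S(c,Z)=\sum_{m=1}^\infty\Phi_m(c,Z),\qquad \Phi_m(c,Z)=\sum_{|\alpha|=m}c(\alpha)Z^\alpha .
\end{equation}
Here $\alpha$ runs over the finite non empty subsets of $\N$, $Z^\alpha=\prod_{k\in\alpha}Z_k$, and the $Z_k$ are independent with mean zero and variance one. The coefficients are normalized by $\sum_\alpha c(\alpha)^2=1$. We ask whether the law of $S(c,Z)$ is close in total variation to that of $S(c,\overline Z)$, where $\overline Z$ is another such sequence, when the influence factor
\begin{equation}\label{I2}
\delta(c)=\sup_k\Big(\sum_{\alpha\ni k}c(\alpha)^2\Big)^{1/2}
\end{equation}
is small. The main example is $\overline Z=G$, a sequence of independent standard normal variables. Some regularity of the laws is needed, and we use Doeblin's condition: for some $r,\varepsilon>0$ and $z_k\in\R$,
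\begin{equation}\label{I3}
\P(Z_k\in dz)\geq\varepsilon 1_{\{|z-z_k|<r\}}\,dz,\qquad k\in\N .
\end{equation}

For series of a fixed degree $N$ the subject goes back to Rotar' \cite{Ro}. Mossel, O'Donnell and Oleszkiewicz \cite{MOO} obtained the rate $\delta(c)^{1/(3N+1)}$ in Kolmogorov distance, and Nourdin and Poly \cite{NPy} proved convergence in total variation under (\ref{I3}). Our starting point is Theorem 6.1 of Bally and Caramellino \cite{BC1}. Let $\kappa_4$ denote the fourth cumulant and put $\overline\kappa(c)=\sum_m\kappa_4(\Phi_m(c,G))^{1/4}$. For series of degree $N$ and variables with bounded moments of every order, that theorem gives, for each $p\geq1$,
\begin{equation}\label{I4}
d_{TV}(S(c,Z),S(c,\overline Z))\leq C^N(N!)^{3p}\big(\overline\delta_N(c)+\overline\kappa(c)^p\big),
\end{equation}
where $\overline\delta_N(c)\geq\delta(c)$ is a variant of the influence factor. Bounds without cumulants were given in \cite{BC2,BC3} and improved by Kosov and Zhukova \cite{KZ}, who reach $\delta(c)^{1/(3N+1)}$ when the component of top degree is not small. All these estimates degenerate as $N\to\infty$. For infinite series, the results we know concern either smooth test functions \cite{MOO,CSZ,BC1} or convergence in total variation to a Gaussian law, without a rate \cite[Theorem 6.4]{BC1}.

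Our first result removes the degree from (\ref{I4}). Let $K_M(c)^2=\sum_\alpha M^{|\alpha|}c(\alpha)^2$. In Theorem \ref{Gauss} we prove, assuming only third moments, that for each $p\geq 1$ there are $C,M,a$ such that
\begin{equation}\label{I5}
d_{TV}(S(c,Z),S(c,\overline Z))\leq C K_M(c)^a\big(\delta(c)+\overline\kappa(c)^p\big).
\end{equation}
For degree $N$ one has $K_M(c)\leq M^{N/2}$, so (\ref{I4}) follows without the factorial. We also obtain the rate $\delta(c)+\overline\kappa(c)$ in the CLT for infinite series. The form of (\ref{I5}) is optimal: $\overline\kappa^p$ cannot be replaced by a function of $\overline\kappa$ which decays faster than every power (Proposition \ref{Opt}).

Our main results describe what remains true when the cumulants are not small. Given $1<\mu_1\leq\mu_2\leq\cdots$, let $\mathcal C(\mu)$ be the class of the normalized coefficients such that
\begin{equation}\label{I6}
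\|\nabla^qS(c,G)\|_2\leq\mu_1\cdots\mu_q\qquad\mbox{for all }q\geq1,
\end{equation}
and consider the worst error
\[
\Delta_{Z,\overline Z}(\mu,\delta)=\sup\big\{d_{TV}(S(c,Z),S(c,\overline Z)):c\in\mathcal C(\mu),\ \delta(c)\leq\delta\big\}.
\]
Let $Z$ be any non Gaussian i.i.d.\ sequence satisfying (\ref{I3}). With no moment assumption beyond the variance, Theorem \ref{DC} shows that
\begin{equation}\label{I7}
\lim_{\delta\to0}\Delta_{Z,G}(\mu,\delta)=0\quad\Longleftrightarrow\quad\sum_{q=1}^\infty\frac1{\mu_q}=\infty .
\end{equation}
The condition on the right is the Denjoy--Carleman criterion for quasi-analyticity. Suppose further that $\E|Z_1|^3<\infty$ and $\mu_q=Kq^s$ with $K>1$. Theorem \ref{Rates} gives, as $\delta\to0$ and with $L=\log(1/\delta)$,
\begin{equation}\label{I8}
\log\frac1{\Delta_{Z,G}(\mu,\delta)}\asymp\ell_s(\delta):=
\begin{cases}
L^{(2-2s)/(3-2s)}&\mbox{if }0\leq s\leq1/2,\\
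L^{(1-s)/(s(3-2s))}&\mbox{if }1/2\leq s<1,\\
(\log L)^2&\mbox{if }s=1.
\end{cases}
\end{equation}
For $s>1$ there is no convergence, by (\ref{I7}). We do not identify the constants hidden in $\asymp$. The geometrically decaying series used in \cite{BC1} correspond to $s=1/2$, where $\ell_s=\sqrt L$.

The proofs follow the general scheme of \cite{BC1,NPy}: Lindeberg's method, a splitting of the laws, and integration by parts. To obtain (\ref{I5}) with three moments, we put the localization inside the test function before applying Lindeberg's method. The upper bounds in (\ref{I7}) and (\ref{I8}) rest on a small ball estimate for $\nabla S(c,G)$ which is free of the dimension. It adapts Bang's approach to quasi-analytic functions \cite{Ba,NSV2} to Gaussian space, with isoperimetry in place of uniform bounds on the derivatives, and it uses an inequality of Kane \cite{Ka}. Dimension free estimates for bounded analytic functions on a ball were obtained earlier in \cite{NSV1}. The idea of applying invariance jointly to a polynomial and to a randomized gradient also appears in \cite{Ka}.

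Section \ref{S2} fixes the notation and Section \ref{S3} treats smooth test functions. The splitting and the integration by parts are in Section \ref{S4}, and the non degeneracy estimates in Section \ref{S5}. The main theorems are stated and proved in Section \ref{S6}. Two constructions needed for the lower bounds are given in the appendices.

\section{Notations}\label{S2}

\begin{itemize}
\item[$\blacksquare$] A \emph{noise} is a sequence of independent centred random variables of variance one, and $G$ is the Gaussian noise. We write $Z\in\mathcal L(r,\varepsilon)$ if the noise $Z$ satisfies (\ref{I3}). We write $Z\in\mathcal L(r,\varepsilon,B)$ if in addition $\sup_k\|Z_k\|_3\leq B$. We always take $B\geq2$.

\item[$\blacksquare$] We put $|c|_m^2=\sum_{|\alpha|=m}c(\alpha)^2$ and
\[
N_q(c)^2=\sum_{m\geq q}\frac{m!}{(m-q)!}|c|_m^2,\qquad \tau_d(c)^2=\sum_{m>d}m|c|_m^2,\qquad S_d=\sum_{m\leq d}\Phi_m .
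\]
We call $c$ \emph{normalized} if $N_0(c)=1$. Tensors carry the Hilbert--Schmidt norm. By orthogonality and the binomial formula, for every noise,
\begin{equation}\label{N1}
\|\nabla^qS(c,Z)\|_2=N_q(c),\qquad K_M(c)^2=\sum_{q\geq0}\frac{(M-1)^q}{q!}N_q(c)^2 .
\end{equation}
So (\ref{I6}) reads $N_q(c)\leq\overline\mu_q:=\mu_1\cdots\mu_q$.

\item[$\blacksquare$] We abbreviate $S(z)=S(c,z)$ and $\partial_\beta=\prod_{k\in\beta}\partial_k$, and we set
\[
\Lambda(z)^2=\sum_{\beta\neq\emptyset}(\partial_\beta S(z))^2=\sum_{q\geq1}\frac{|\nabla^qS(z)|^2}{q!},\qquad
\Lambda_k(z)^2=\sum_{\beta\ni k}(\partial_\beta S(z))^2 .
\]
Note that $\Lambda_k(z)$ does not depend on $z_k$.

\item[$\blacksquare$] We define $d_{TV}(F,F')=\sup_{\|f\|_\infty\leq1}|\E f(F)-\E f(F')|$. The supremum may be restricted to $f\in C_b^\infty$, so $d_{TV}$ is lower semicontinuous under convergence in law.
\end{itemize}

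\begin{remark}\rm
In \cite{BC1} the coefficients are symmetric functions on $\N^m$, equal to our $c(\alpha)/m!$. With the quantities $\delta_m$ defined there, $\delta(c)^2\leq\sum_m m\,m!\,\delta_m^2$. Hence $\delta(c)\leq\sum_m m!\,\delta_m$, which is the factor $\overline\delta_N(c)$ of \cite[Section 6.1]{BC1}.
\end{remark}

In Sections \ref{S3} and \ref{S4} the coefficients are supported by the subsets of $\{1,\dots,J\}$. The constants $C$ may change from line to line and never depend on $J$. Derivatives of test functions on Euclidean spaces are measured in operator norm.

\section{Estimates for smooth test functions}\label{S3}

We begin with a standard form of hypercontractivity.

\begin{lemma}\label{Hyp}
Let $p\geq2$ and let $V_k$ be independent and centred, with $\|V_k\|_p\leq A$. For coefficients $b(\alpha)$ in a Euclidean space, $\alpha=\emptyset$ being allowed,
\[
\Big\|\sum_\alpha b(\alpha)V^\alpha\Big\|_p^2\leq\sum_\alpha((p-1)A^2)^{|\alpha|}|b(\alpha)|^2 .
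\]
\end{lemma}

\textbf{Proof.} Suppose that $\E(W\mid F)=0$ and let $h(t)=\E|F+tW|^p$. Then $h'(0)=0$, and H\"older's inequality gives $h''\leq p(p-1)h^{1-2/p}\|W\|_p^2$. So $(h^{2/p})''\leq2(p-1)\|W\|_p^2$, and
\[
\|F+W\|_p^2\leq\|F\|_p^2+(p-1)\|W\|_p^2 .
\]
Take for $W$ the sum of the terms containing $V_J$ and argue by induction on $J$. $\square$

\medskip

Let $\|V_l\|_3\leq B$ for all $l$ and put $w=1+2B^2$. We apply the lemma to $(\partial_\beta S(V))_{\beta\ni k}$ and then use H\"older's inequality:
\begin{equation}\label{Tk}
\E\Lambda_k(V)^3\leq\Big(\sum_{\alpha\ni k}w^{|\alpha|}c(\alpha)^2\Big)^{3/2}\leq T_k:=\delta(c)\sum_{\alpha\ni k}w^{3|\alpha|/2}c(\alpha)^2 .
\end{equation}
Since $m\leq w^{m/2}$,
\begin{equation}\label{sumT}
\sum_kT_k\leq\delta(c)K_{M_B}(c)^2,\qquad M_B:=(1+2B^2)^2 .
\end{equation}

We shall apply Lindeberg's method to the series and to its derivatives at the same time. For $x=(x_k)_{k\leq J}$ with $x_k=(z_k,y_k,u_k)\in\R^3$, define
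\[
\bS(x)=\Big(S(z),\ (y_l\partial_lS(z))_{l},\ (\partial_\beta S(u))_{\beta\neq\emptyset}\Big).
\]
This map is affine in each $x_k$, with linear part
\begin{equation}\label{Wk}
W_k(x)=\Big(z_k\partial_kS(z),\ y_k\partial_kS(z)\mathbf e_k+z_k(y_l\partial_l\partial_kS(z))_l,\ u_k(\partial_\beta\partial_kS(u))_{\beta\neq\emptyset}\Big),
\end{equation}
where $\mathbf e_k$ is the $k$th basis vector.

\begin{lemma}\label{Lin}
Let $X_k=(Z_k,Y_k,U_k)$, $k\leq J$, be independent centred vectors with $|Y_k|\leq1$ and $\|Z_k\|_3,\|U_k\|_3\leq B$. Let $\overline X$ be a second such sequence, and suppose that $\overline X_k$ and $X_k$ have the same covariance matrix. Then, for $\varphi\in C_b^3$ and with $C$ depending only on $B$,
\[
|\E\varphi(\bS(X))-\E\varphi(\bS(\overline X))|\leq C\|\varphi'''\|_\infty\,\delta(c)K_{M_B}(c)^2 .
\]
\end{lemma}

\textbf{Proof.} Take $X$ and $\overline X$ independent and let
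\[
X^{k,\theta}=(X_1,\dots,X_{k-1},\theta X_k,\overline X_{k+1},\dots,\overline X_J),\qquad W_k=W_k(X^{k,1}).
\]
We replace the vectors one at a time and expand in $\theta$. The expectations of the terms of order at most two involve only the first two moments of $X_k$, so they cancel. What remains is
\begin{equation}\label{Rk}
\begin{gathered}
\E\varphi(\bS(X))-\E\varphi(\bS(\overline X))=\sum_k(R_k-\overline R_k),\\
R_k=\frac12\int_0^1(1-\theta)^2\,\E\big(\varphi'''(\bS(X^{k,\theta}))[W_k,W_k,W_k]\big)\,d\theta,
\end{gathered}
\end{equation}
and $\overline R_k$ is the same expression with $\overline X_k$ in place of $X_k$. By (\ref{Wk}),
\[
|W_k(x)|\leq C(1+|z_k|+|u_k|)(\Lambda_k(z)+\Lambda_k(u)).
\]
The last factor does not depend on $x_k$. So $\E|W_k|^3\leq CT_k$ by (\ref{Tk}), and (\ref{sumT}) concludes the proof. $\square$

\section{Splitting and variational calculus}\label{S4}

\subsection{A Gaussian form of the splitting}

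Let $Z\in\mathcal L(r,\varepsilon)$. Condition (\ref{I3}) is preserved when $r$ decreases, so we may assume that $2r\varepsilon<1$ and that $r\leq1$ is smaller than any given universal constant. Put $\phi(x)=r(2\P(G_1\leq x)-1)$. This function is odd, $|\phi'|\leq1$, all its derivatives are bounded, and $\phi(G_1)$ is uniform on $[-r,r]$.

Take independent variables $\chi_k,\sigma_k,V_k,g_k$ as follows: $\chi_k$ is Bernoulli with parameter $2r\varepsilon$, $\sigma_k$ is a symmetric sign, $g_k$ is standard normal, and the law of $V_k$ is proportional to the difference of the two sides of (\ref{I3}). We realize $Z_k$ as the first component of
\begin{equation}\label{split}
X_k=(Z_k,Y_k,U_k)=\big(U_k+\xi_k\phi(g_k),\ \xi_k\phi'(g_k),\ U_k\big),
\end{equation}
where $\xi_k=\chi_k\sigma_k$ and $U_k=\chi_kz_k+(1-\chi_k)V_k$. Let $\E_g$ denote the integration over $g$ alone. Since $U_k=\E_gZ_k$, the variable $U_k$ is centred and $\|U_k\|_3\leq\|Z_k\|_3$. Changing the signs of both $\sigma_k$ and $g_k$ preserves $(Z_k,U_k)$ and changes the sign of $Y_k$. Therefore
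\begin{equation}\label{cov}
\E(Y_k\mid Z_k,U_k)=0,\qquad \E Y_k^2=b,\qquad\E U_k^2=\E Z_kU_k=1-v,
\end{equation}
where $b,v\in(0,1)$ depend only on $r$ and $\varepsilon$. In particular the covariance matrix of $X_k$ is the same for all the noises in $\mathcal L(r,\varepsilon)$.

\subsection{Sobolev norms}

We denote by $D$ the gradient with respect to $g$ and we put $\|F\|_{q,p}=\sum_{i\leq q}(\E_g|D^iF|^p)^{1/p}$. The second component of $\bS(X)$ is exactly $DS(Z)$.

\begin{lemma}\label{Sob}
Let $P$ be a multilinear polynomial, $u\in\R^J$, $\xi\in[-1,1]^J$, $z_l=u_l+\xi_l\phi(g_l)$ and $F=P(z)$. Then $|D^qF|\leq C_q\sum_{i=1}^q|\nabla^iP(z)|$ for $q\geq1$. If $p\geq2$ and $pr^2\leq1/2$, then
\[
\|DF\|_{3,p}^2\leq C\sum_{\beta\neq\emptyset}(\partial_\beta P(u))^2,\qquad \|F\|_{4,p}^2\leq C\sum_{\beta}(\partial_\beta P(u))^2 .
\]
\end{lemma}

\textbf{Proof.} By the chain rule, $D^qF$ is a sum over the partitions of $\{1,\dots,q\}$. A partition with $i$ blocks gives a tensor supported by the indices which are constant on the blocks. Its entries are those of $\nabla^iP(z)$ multiplied by bounded factors. This proves the first claim. Next, $\nabla^iP(z)=\sum_\beta\partial_\beta\nabla^iP(u)(z-u)^\beta$, so Lemma \ref{Hyp} gives, for $i\geq0$,
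\[
(\E_g|\nabla^iP(z)|^p)^{2/p}\leq\sum_{|\alpha|\geq i}|\alpha|^i\,2^{i-|\alpha|}(\partial_\alpha P(u))^2\leq C_i\sum_{|\alpha|\geq i}(\partial_\alpha P(u))^2 .\qquad\square
\]

\subsection{Integration by parts and regularization}

Let $D^*$ be the adjoint of $D$ for the Gaussian measure. We use two classical inequalities \cite[Sections 1.3 and 1.5]{Nu}, whose constants do not depend on the dimension:
\begin{equation}\label{Meyer}
\E_g(D^*V)^2\leq\E_g(|V|^2+|DV|^2),\qquad\|D^*V\|_{q,p}\leq C_{q,p}\|V\|_{q+1,p}\quad(1<p<\infty).
\end{equation}

\begin{lemma}\label{IBP}
There are universal constants $C,a,p_0$ with the following property. Let $F,H\in C_b^\infty(\R^J)$ be functions of $g$, let $\eta\in(0,1]$, and suppose that $H=0$ on $\{|DF|<\eta\}$. Then, for $f\in C_b^\infty$ and $0\leq j\leq3$,
\[
|\E_g(f^{(j)}(F)H)|\leq C\|f\|_\infty\,\eta^{-a}(1+\|DF\|_{3,p_0})^a\|H\|_{3,p_0}.
\]
\end{lemma}

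\textbf{Proof.} Fix $h\in C_b^\infty(\R)$ with $h(t)=1/t$ for $t\geq1$, and set
\[
\mathcal AH=D^*\big(H\,\eta^{-2}h(|DF|^2/\eta^2)DF\big).
\]
Then $\E_g(f'(F)H)=\E_g(f(F)\mathcal AH)$, and $\mathcal AH$ also vanishes on the open set $\{|DF|<\eta\}$. Hence $\E_g(f^{(j)}(F)H)=\E_g(f(F)\mathcal A^jH)$. By (\ref{Meyer}) and H\"older's inequality, for $q\leq2$ and $p\geq2$,
\[
\|\mathcal AH\|_{q,p}\leq C\eta^{-a'}(1+\|DF\|_{3,p'})^{a'}\|H\|_{q+1,2p},
\]
with $C,a',p'$ depending only on $p$. We apply this inequality $j$ times. $\square$

\medskip

The next lemma is a version of the regularization argument of \cite{NPy}. We put $\omega(y)=1/(1+|y|^2)$.

\begin{lemma}\label{Reg}
Let $F=S(c,Z)$ with $Z\in\mathcal L(r,\varepsilon)$, and let $f\in C_b^\infty$ with $\|f\|_\infty\leq1$. For $\eta>0$ and $h\in\R$,
\[
|\E f(F+h)-\E f(F)|\leq2\E\,\omega(DF/\eta)+C|h|\eta^{-2}(N_1(c)+N_2(c)).
\]
\end{lemma}

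\textbf{Proof.} Let $f_0(x)=\int_x^{x+h}f$ and $V=DF/(\eta^2+|DF|^2)$. Then
\[
\E f_0'(F)=\E\big(f_0'(F)\omega(DF/\eta)\big)+\E\big(f_0(F)D^*V\big).
\]
We have $|f_0'|\leq2$, $|f_0|\leq|h|$, $|V|\leq\eta^{-2}|DF|$ and $|DV|\leq3\eta^{-2}|D^2F|$. The claim follows from (\ref{Meyer}), Lemma \ref{Sob} and (\ref{N1}). $\square$

\section{Non degeneracy in quasi-analytic classes}\label{S5}

In this section all the functions are evaluated at a standard Gaussian vector. Let $\mathcal P(\mu)$ be the set of the polynomials $S$, in any number of variables, such that $\E|\nabla S|^2\geq1/2$ and $\|\nabla^qS\|_2\leq\overline\mu_q$ for all $q\geq1$. We first estimate the probability that many derivatives are small together:
\[
\pi_\mu(n)=\sup_{S\in\mathcal P(\mu)}\P\Big(\max_{1\leq q\leq n}|\nabla^qS|\leq2^{-n}\Big).
\]

We use three standard Gaussian inequalities (see \cite{Le}). The first is the logarithmic Sobolev inequality $\E h^2\log h^2\leq2\E|\nabla h|^2+\E h^2\log\E h^2$. The second is
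\begin{equation}\label{conc}
\P(G\in A)\,\P({\rm dist}(G,A)\geq R)\leq e^{-R^2/4}.
\end{equation}
The third is the isoperimetric inequality combined with the coarea formula: for a locally Lipschitz function $u$,
\begin{equation}\label{iso}
\int_{t_0}^{t_1}I(\P(u\leq t))\,dt\leq\E\big(|\nabla u|1_{\{t_0<u<t_1\}}\big).
\end{equation}
Here the profile $I$ is continuous and positive on $(0,1)$, and $I(p)\sim p\sqrt{2\log(1/p)}$ as $p\to0$.

\begin{proposition}\label{Jet}
The following bounds hold with constants depending only on $\mu$.
\begin{itemize}
\item[\textbf{A}.] If $\mu_q\geq\sqrt q$ for all $q$, then $\pi_\mu(n)\leq C\exp\big(-C^{-1}(\sum_{q\leq n}1/\mu_q)^2\big)$.
\item[\textbf{B}.] If $\mu_q=Kq^s$ with $0\leq s<1$, then $\pi_\mu(n)\leq C\exp(-C^{-1}n^{2-2s})$.
\end{itemize}
\end{proposition}

\textbf{Proof.} Let $S\in\mathcal P(\mu)$ and $h=|\nabla S|$. The logarithmic Sobolev inequality bounds $\E h^2\log_+h^2$ in terms of $\mu_1,\mu_2$. So $\E(h^21_{\{h>T\}})\leq1/8$ for some $T=T(\mu)\geq1$. Since $\E h^2\geq1/2$,
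\begin{equation}\label{start}
\P(|\nabla S|>1/2)\geq p_*:=1/(8T^2).
\end{equation}

\textbf{A}. Define
\[
u_j=\max_{1\leq q\leq j}\frac{|\nabla^qS|}{4^q\,\overline\mu_q},\qquad p_j=\P(u_j\leq2^{-j}),\qquad w_j=p_j+2^{-j}.
\]
The sequence $p_j$ is non increasing, and the probability to be estimated is at most $p_n$. By (\ref{start}) there is $j_0=j_0(\mu)$ such that $p_j\leq1-p_*$ for $j\geq j_0$. Almost everywhere,
\[
|\nabla u_j|\leq4\mu_{j+1}u_{j+1}\leq4\mu_{j+1}\Big(u_j+\frac{|\nabla^{j+1}S|}{4^{j+1}\overline\mu_{j+1}}\Big).
\]
We apply (\ref{iso}) to $u_j$ on the interval $(2^{-j-1},2^{-j})$. On this interval $\P(u_j\leq t)\in[p_{j+1},p_j]$, and $u_j$ falls in it with probability at most $p_j-p_{j+1}$. Thus
\[
\min_{[p_{j+1},p_j]}I\leq8\mu_{j+1}(p_j-p_{j+1}+2^{-j-2})\leq8\mu_{j+1}(w_j-w_{j+1}).
\]
The function $I_0(p)=p\sqrt{\log(6/p)}$ increases on $[0,2]$, and $I_0\leq CI$ on $[0,1-p_*]$. So $I_0(p_{j+1})\leq C\mu_{j+1}(w_j-w_{j+1})$ for $j\geq j_0$. Moreover
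\[
p_{j+1}\vee2^{-j}\leq w_j\leq p_{j+1}+2(w_j-w_{j+1}).
\]
Using $\mu_{j+1}\geq\sqrt{j+1}$, we get
\[
I_0(w_j)\leq I_0(p_{j+1})+2(w_j-w_{j+1})\sqrt{\log(6\cdot2^j)}\leq C\mu_{j+1}(w_j-w_{j+1}).
\]
We divide by $\mu_{j+1}I_0(w_j)$ and sum:
\[
\sum_{j=j_0}^{n-1}\frac1{\mu_{j+1}}\leq C\int_{w_n}^2\frac{dp}{I_0(p)}\leq2C\sqrt{\log(6/w_n)} .
\]
Since $p_n\leq w_n$, this proves \textbf{A}.

\smallskip

\textbf{B}. We have $\E\sum_q4^{-q}\overline\mu_q^{-2}|\nabla^qS|^2\leq1/3$. By (\ref{start}) and Markov's inequality, the set
\[
A=\big\{y:|\nabla S(y)|>1/2,\ \ |\nabla^qS(y)|\leq p_*^{-1/2}2^q\overline\mu_q\mbox{ for all }q\geq1\big\}
\]
has Gaussian measure at least $p_*/2$. Let $y\in A$ and $|x-y|<R$. For complex $z$ put
\[
\varphi(z)=\<\nabla S(y+z(x-y)),\nabla S(y)\>/|\nabla S(y)| .
\]
Expanding at $0$, we find for $|z|\leq3$
\[
|\varphi(z)|\leq C\sum_{q\geq0}\frac{(CR)^q}{(q!)^{1-s}}\leq C\exp(CR^{1/(1-s)}).
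\]
Suppose that $|\nabla^qS(x)|\leq2^{-n}$ for $1\leq q\leq n$. We now expand at $1$, and we bound the terms of order at least $n$ by Cauchy's inequality on the circle $|z-1|=2$. This gives
\[
1/2<\varphi(0)\leq2^{-n}e^R+C2^{-n}\exp(CR^{1/(1-s)}).
\]
This is impossible if $R=\theta n^{1-s}$, with $\theta=\theta(\mu)$ small and $n$ large. So such a point $x$ is at distance at least $\theta n^{1-s}$ from $A$, and (\ref{conc}) concludes the proof. $\square$

\medskip

We now pass from many derivatives to the gradient alone.

\begin{lemma}\label{Ball}
If $S\in\mathcal P(\mu)$ has degree at most $d$, then for $n\geq1$ and $t\in(0,1]$,
\[
\P\big(|\nabla S|\leq(t/2)^n\big)\leq\pi_\mu(n)+Cnd^2t .
\]
\end{lemma}

\textbf{Proof.} Let $G,G',G''$ be independent standard Gaussian vectors. Kane \cite[Lemma 9]{Ka} proved that every non zero real polynomial $P$ of degree at most $d$ satisfies
\[
\P\big(|P(G)|\leq t|\<\nabla P(G),G'\>|\big)\leq Cd^2t,\qquad t>0.
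\]
Let $F$ be a non zero vector valued polynomial of degree at most $d$. We apply this to $P=\<F,G''\>$, conditionally on $G''$. Given $G$, the variable $\<\nabla P(G),G'\>$ is a Gaussian chaos of order two with variance $|\nabla F(G)|^2$. By the Paley--Zygmund and Chebyshev inequalities, with conditional probability at least $1/C$ we have both $|\<\nabla P(G),G'\>|\geq|\nabla F(G)|/2$ and $|P(G)|\leq C|F(G)|$. Hence
\[
\P(|F|<t|\nabla F|)\leq Cd^2t,
\]
and this is trivially true for $F=0$. We take $F=\nabla^qS$, $1\leq q<n$. Outside an event of probability $Cnd^2t$ we obtain $|\nabla^qS|\leq t^{-n}|\nabla S|$ for all $q\leq n$, and the claim follows. $\square$

\section{Convergence in total variation}\label{S6}

\subsection{An error estimate free of the degree}

\begin{theorem}\label{Main}
Let $Z,\overline Z\in\mathcal L(r,\varepsilon,B)$ and $K_{M_B}(c)<\infty$. For $0<\eta\leq1\leq\lambda$,
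\begin{align*}
d_{TV}(S(c,Z),S(c,\overline Z))\leq{}&C\Big(\frac\lambda\eta\Big)^aK_{M_B}(c)^2\,\delta(c)\\
&+2\P(|\nabla S(c,G)|\leq\eta)+2\E\Big(\frac{\Lambda(G)}\lambda-1\Big)_+ ,
\end{align*}
where $a$ is universal and $C$ depends only on $r,\varepsilon,B$.
\end{theorem}

\textbf{Proof.} If we restrict $c$ to the subsets of $\{1,\dots,J\}$ and let $J\to\infty$, then $S$, $\nabla S$ and $\Lambda$ converge in $L^2$. So we may assume that $c$ has finite support. We decrease $r$ so that Lemma \ref{Sob} applies with $p=6p_0$. Let $X,\overline X$ be the triples (\ref{split}) of the two noises, and let $f\in C_b^\infty$ with $\|f\|_\infty\leq1$.

\smallskip

\textbf{Step 1: localization.} Put $\eta'=\sqrt b\,\eta/2$ and
\[
\psi(y,w)=\psi_0(|y|^2/\eta'^2)\,\psi_1(|w|^2/\lambda^2).
\]
Here $\psi_0,\psi_1$ are fixed smooth functions with values in $[0,1]$. We require $\psi_0=0$ on $[0,1]$, $\psi_0=1$ on $[4,\infty)$, $\psi_1=1$ on $[0,4]$ and $\psi_1=0$ on $[9,\infty)$. Then $\|\psi^{(i)}\|_\infty\leq C_i\eta^{-i}$. Let $\Psi(x)$ be the value of $\psi$ at the last two components of $\bS(x)$, and let $\varphi(t,y,w)=f(t)\psi(y,w)$. We have
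\begin{equation}\label{loc}
\begin{split}
|\E f(S(Z))-\E f(S(\overline Z))|\leq{}&\E(1-\Psi(X))+\E(1-\Psi(\overline X))\\
&+|\E\varphi(\bS(X))-\E\varphi(\bS(\overline X))| .
\end{split}
\end{equation}

\textbf{Step 2: the cost of the localization.} Write $G=\widetilde U+\sqrt v\,G''$ with $\widetilde U=\sqrt{1-v}\,G'$, where $G',G''$ are independent Gaussian noises. By (\ref{cov}), the vectors $\widetilde X_k=(G_k,\sqrt b\,\sigma_k,\widetilde U_k)$ have the same covariance as $X_k$. Lemma \ref{Lin} gives
\[
\E(1-\Psi(X))\leq C\eta^{-3}K_{M_B}(c)^2\delta(c)+\P(|\nabla S(G)|\leq\eta)+\P(\Lambda(\widetilde U)\geq2\lambda).
\]
Since $\partial_\beta S(\widetilde U)=\E(\partial_\beta S(G)\mid\widetilde U)$, Jensen's inequality bounds the last probability by $\E(\Lambda(G)/\lambda-1)_+$. The same estimate holds for $\overline X$.

\smallskip

\textbf{Step 3: the Lindeberg remainders.} We use (\ref{Rk}) for the last term of (\ref{loc}). Fix $k$ and $\theta$, and freeze all the variables except the Gaussian ones. The sequence $X^{k,\theta}$ is again of the form (\ref{split}), with $(U_k,\xi_k)$ replaced by $(\theta U_k,\theta\xi_k)$. Let $z$ and $u$ be its first and third components and let $F=S(z)$. Then
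\[
\bS(X^{k,\theta})=(F,DF,w),\qquad W_k=(V,DV,w'),\qquad V=Z_k\partial_kS(z).
\]
The vectors $w,w'$ do not depend on $g$, and $|w|=\Lambda(u)$, $|w'|\leq|U_k|\Lambda_k(u)$. By Leibniz' rule the integrand in (\ref{Rk}) is $\sum_{j=0}^3\binom3jf^{(j)}(F)H_j$, with
\[
H_j=V^j\,\psi^{(3-j)}(DF,w)\big[(DV,w'),\dots,(DV,w')\big].
\]
Each $H_j$ vanishes on $\{|DF|<\eta'\}$, and it vanishes identically if $\Lambda(u)>3\lambda$. If $\Lambda(u)\leq3\lambda$, Lemma \ref{Sob} gives
\[
\|DF\|_{3,6p_0}\leq C\lambda,\qquad\|V\|_{4,6p_0}\leq C(1+|U_k|)\Lambda_k(u).
\]
For $i\leq3$, $|D^iH_j|$ is bounded by a finite sum of products. Each product contains one derivative of $\psi$ of order at most six, at most three factors $|D^lF|$ with $2\leq l\leq4$, and exactly three factors among $|w'|$ and $|D^lV|$, $0\leq l\leq4$. By H\"older's inequality,
\[
\|H_j\|_{3,p_0}\leq C\eta^{-6}\lambda^3(1+|U_k|)^3\Lambda_k(u)^3 .
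\]
Lemma \ref{IBP} now yields, with a larger universal exponent $a$,
\[
|\E_g(f^{(j)}(F)H_j)|\leq C(\lambda/\eta)^a(1+|U_k|)^3\Lambda_k(u)^3 .
\]
The variables $U_k$ and $\Lambda_k(u)$ are independent, so $|R_k|\leq C(\lambda/\eta)^aT_k$ by (\ref{Tk}). The same bound holds for $\overline R_k$, and we conclude by (\ref{sumT}). $\square$

\subsection{Gaussian limit}

\begin{theorem}\label{Gauss}
Let $Z,\overline Z\in\mathcal L(r,\varepsilon,B)$ and $p\geq1$. There are $C,M,a$, depending only on $p,r,\varepsilon,B$, such that for every normalized $c$,
\begin{align}
d_{TV}(S(c,Z),S(c,\overline Z))&\leq CK_M(c)^a\big(\delta(c)+\overline\kappa(c)^p\big),\label{G1}\\
d_{TV}(S(c,Z),G_1)&\leq CK_M(c)^a\big(\delta(c)+\overline\kappa(c)\big).\label{G2}
\end{align}
\end{theorem}

\textbf{Proof.} We take $M\geq M_B$ large in terms of $p$, and we may assume that $K=K_M(c)$ is finite. The facts about Wiener chaos used below can be found in \cite[Chapters 2, 5 and 6]{NP}. Write $\Phi_m=\Phi_m(c,G)=I_m(f_m)$ as a multiple integral, and put $\varkappa_m=\kappa_4(\Phi_m)^{1/4}$. By hypercontractivity, $\varkappa_m\leq3^{m/2}|c|_m$. For $1\leq j\leq m\wedge n$ let
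\[
P_{m,n,j}=j!\binom mj\binom njI_{m+n-2j}(f_m\widetilde\otimes_jf_n).
\]
Then $P_{m,m,m}=|c|_m^2$ and all the other terms are centred. We denote by $\sum'$ the sum over these other terms. The product formula gives $\<\nabla^q\Phi_m,\nabla^q\Phi_n\>=\sum_jq!\binom jqP_{m,n,j}$, so
\begin{equation}\label{prod}
|\nabla S(G)|^2=\sum_{m,n,j}jP_{m,n,j},\qquad\Lambda(G)^2=\sum_{m,n,j}(2^j-1)P_{m,n,j}.
\end{equation}
We recall that
\[
\|f_m\otimes_jf_n\|^2\leq\|f_m\otimes_{m-j}f_m\|\,\|f_n\otimes_{n-j}f_n\|.
\]
Moreover $A_{m,j}:=m!\binom mj\|f_m\otimes_{m-j}f_m\|$ is at most $\varkappa_m^2$ if $j<m$, and equals $|c|_m^2$ if $j=m$. By the isometry property,
\[
\|P_{m,n,j}\|_2^2\leq\binom{m+n-2j}{m-j}A_{m,j}A_{n,j}.
\]
Thus $\|P_{m,n,j}\|_2\leq2^{(m+n)/2}\varkappa_m\varkappa_n$ if $j<m\wedge n$, and $\|P_{m,n,m}\|_2\leq|c|_m\varkappa_n$ if $m<n$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{sumP}
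{\sum}'\|P_{m,n,j}\|_2\leq2\overline\kappa\sum_m|c|_m+\Big(\sum_m2^m\varkappa_m\Big)^2\leq\overline\kappa\sum_m(2+7^m)|c|_m\leq CK\overline\kappa .
\end{equation}
We also have $\|P_{m,n,j}\|_2\leq6^{(m+n)/2}|c|_m|c|_n$, whence $\sum'(4p)^{m+n}\|P_{m,n,j}\|_2\leq CK^2$. Hypercontractivity and the Cauchy--Schwarz inequality give
\[
{\sum}'2^j\|P_{m,n,j}\|_{2p}\leq{\sum}'(4p)^{(m+n)/2}\|P_{m,n,j}\|_2\leq CK^{3/2}\overline\kappa^{1/2}.
\]
So both variables in (\ref{prod}) have a centred absolute moment of order $2p$ at most $CK^{3p}\overline\kappa^p$.

We apply Theorem \ref{Main} with $\eta=1/2$ and $\lambda=2K$. We have $\E|\nabla S|^2\geq1$ and $\E\Lambda^2\leq K^2$. On $\{\Lambda>\lambda\}$ it follows that $\Lambda^2-\E\Lambda^2\geq1\vee(\Lambda/\lambda)$. Hence the last two terms in Theorem \ref{Main} are at most $CK^{3p}\overline\kappa^p$, and (\ref{G1}) is proved.

Finally, the Malliavin--Stein inequality \cite[Chapter 5]{NP} and (\ref{sumP}) give
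\[
d_{TV}(S(c,G),G_1)\leq4\,\E\Big|1-\sum_{m,n}\frac1n\<\nabla\Phi_m,\nabla\Phi_n\>\Big|=4\,\E\Big|{\sum}'\frac jnP_{m,n,j}\Big|\leq CK\overline\kappa .
\]
After decreasing $\varepsilon$ we may take $\overline Z=G$ in (\ref{G1}), with exponent $1$, and (\ref{G2}) follows. $\square$

\subsection{A criterion for general limits}

We prepare one lemma for the upper bounds and one for the lower bounds.

\begin{lemma}\label{Up}
Let $Z,\overline Z\in\mathcal L(r,\varepsilon)$. Suppose that there is a noise $Z'$, with $Z_k'$ a function of $Z_k$, such that $\|Z_k'\|_3\leq B$ and $\|Z_k-Z_k'\|_2\leq\tau'$ for all $k$. Suppose the same for $\overline Z$. Let $c\in\mathcal C(\mu)$, $n,d\geq1$, $t\in(0,1]$ and $\tau_d(c)\leq1/2$. Then
\begin{equation}\label{up}
d_{TV}(S(c,Z),S(c,\overline Z))\leq C\Big(\pi_\mu(n)+nd^2t+\Big(\frac2t\Big)^{15n}\big(\tau_d(c)+\tau'+M^d\delta(c)\big)\Big),
\end{equation}
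where $C$ depends only on $r,\varepsilon,\mu$, and $M\geq2$ depends only on $B$.
\end{lemma}

\textbf{Proof.} By approximation, it is enough to treat a finitely supported $c$ with $3/4\leq N_0(c)^2\leq1$ and $N_q(c)\leq\overline\mu_q$. Then $S_d\in\mathcal P(\mu)$. Put $F=S(c,Z)$ and $\Xi=\tau_d(c)+\tau'+M^d\delta(c)$. We claim that for $\varphi\in C_b^3$,
\begin{equation}\label{weak}
\big|\E\varphi(F,DF)-\E\varphi\big(S_d(G),(\sqrt b\,\sigma_l\partial_lS_d(G))_l\big)\big|\leq C(\|\varphi'\|_\infty+\|\varphi'''\|_\infty)\,\Xi .
\end{equation}
Indeed, replacing $S$ by $S_d$ changes $(F,DF)$ by at most $2\tau_d(c)$ in $L^2$. Next, the variables $Z^\alpha-Z'^\alpha$ are orthogonal, and
\[
\|Z^\alpha-Z'^\alpha\|_2^2=2\Big(1-\prod_{k\in\alpha}\E Z_kZ_k'\Big)\leq|\alpha|\tau'^2 .
\]
So replacing $Z$ by $Z'$, while keeping $Y$, costs at most $(N_1(c)+N_2(c))\tau'$ in $L^2$. Finally, by (\ref{cov}), Lemma \ref{Lin} applies to $S_d$ and to the vectors $(Z_k',Y_k,0)$ and $(G_k,\sqrt b\,\sigma_k,0)$. Its constant is absorbed in $M^d$, and (\ref{weak}) follows.

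Let $\eta=(t/2)^n$. By (\ref{weak}),
\[
\E\,\omega(DF/\eta^2)\leq\P(|\nabla S_d(G)|\leq\eta)+\eta^2/b+C\eta^{-6}\Xi .
\]
Given $f\in C_b^\infty$ with $\|f\|_\infty\leq1$, put $\widetilde f(x)=\E f(x+\eta^5G_1)$. Lemma \ref{Reg} and (\ref{weak}) give
\[
|\E f(F)-\E\widetilde f(F)|\leq2\E\,\omega(DF/\eta^2)+C\eta,\qquad|\E\widetilde f(F)-\E\widetilde f(S_d(G))|\leq C\eta^{-15}\Xi .
\]
The same inequalities hold for $\overline Z$, and Lemma \ref{Ball} completes the proof. $\square$

\medskip

For the lower bounds we take a series whose law is very concentrated near one point, and we add a small term which detects the noise. Below, $\rm id$ is the identity function.

\begin{lemma}\label{Low}
Let $Z$ be an i.i.d.\ noise, let $\widetilde c$ be normalized with finite support, let $t>0$ and put
\[
\vartheta=|\E e^{itS(\widetilde c,Z)}-\E e^{itS(\widetilde c,G)}|.
\]
Let $f$ be a smooth function such that the numbers $n_q=\|(f-{\rm id})^{(q)}(G_1)\|_2$ are finite and $n_1\leq1/2$. Suppose that $\P(|f(G_1)-x|\leq\epsilon)\geq p>0$ for some $x\in\R$ and $\epsilon>0$, and put $h=4t\epsilon/p$. Then there is a normalized $c$ with finite support such that
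\begin{gather*}
\delta(c)\leq2h\,\delta(\widetilde c),\qquad N_q(c)\leq\frac{1_{\{q=1\}}+n_q+hN_q(\widetilde c)}{1-n_1}\quad(q\geq1),\\
d_{TV}(S(c,Z),S(c,G))\geq p\vartheta/5 .
\end{gather*}
\end{lemma}

\textbf{Proof.} Let $\gamma(\xi)=|\E e^{i\xi f(G_1)}|$. We have
\[
e^{-1/2}p\leq\E e^{-(f(G_1)-x)^2/(2\epsilon^2)}\leq\E\gamma(G_2/\epsilon)\leq\frac p4+\sup_{\xi\geq p/(4\epsilon)}\gamma(\xi).
\]
So there is $\xi\geq p/(4\epsilon)$ with $\gamma(\xi)\geq p/4$, and then $t/\xi\leq h$. Let $f=\sum_ma_mH_m/\sqrt{m!}$ be the Hermite expansion of $f$ and put
\[
P_J(z)=\sum_{m=1}^Ja_m\binom Jm^{-1/2}\sum_{\alpha\subset\{1,\dots,J\},\,|\alpha|=m}z^\alpha .
\]
For every i.i.d.\ noise, the normalized elementary symmetric polynomials appearing here converge jointly in law to $H_m(G_1)/\sqrt{m!}$ as $J\to\infty$ \cite{RV}. The tails of the sum over $m$ are uniformly small in $L^2$. Hence both $P_J(Z)$ and $P_J(G)$ converge in law to $f(G_1)-a_0$.

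Let $c$ be obtained by normalizing the coefficients of
\[
P_J(z)+(t/\xi)\,S(\widetilde c,(z_{J+k})_{k\geq1}).
\]
The $L^2$ norm of this polynomial is at least $a_1=\E f'(G_1)\geq1-n_1$. The influence factor of $P_J$ is at most $\|f'(G_1)\|_2/\sqrt J$, and $\|\nabla^qP_J\|_2\leq\|f^{(q)}(G_1)\|_2$. This gives the first two claims for large $J$. At the point $\xi$, the modulus of the difference of its characteristic functions under $Z$ and under $G$ tends to $\gamma(\xi)\vartheta$. Since $d_{TV}$ is invariant under scaling, the last claim follows. $\square$

\medskip

We can now prove (\ref{I7}).

\begin{theorem}\label{DC}
Let $1<\mu_1\leq\mu_2\leq\cdots$.
\begin{itemize}
\item[\textbf{A}.] Suppose that $\sum_q1/\mu_q=\infty$. If $Z,\overline Z\in\mathcal L(r,\varepsilon)$ and the variables $Z_k^2,\overline Z_k^2$, $k\in\N$, are uniformly integrable, then $\lim_{\delta\to0}\Delta_{Z,\overline Z}(\mu,\delta)=0$.
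\item[\textbf{B}.] Suppose that $\sum_q1/\mu_q<\infty$. Then $\inf_{\delta>0}\Delta_{Z,G}(\mu,\delta)>0$ for every non Gaussian i.i.d.\ noise $Z$.
\end{itemize}
\end{theorem}

\textbf{Proof.} \textbf{A}. We may replace $\mu_q$ by $\mu_q\vee q$. This enlarges the class, and the series still diverges by Cauchy's condensation test, because $\sum_j\min(2^j/\mu_{2^j},1)=\infty$. Proposition \ref{Jet} then gives $\pi_\mu(n)\to0$. From the definition of $N_{q+1}$, for $c\in\mathcal C(\mu)$,
\begin{equation}\label{tail}
\tau_d(c)\leq\overline\mu_{q+1}(d/2)^{-q/2}\qquad\mbox{if }q\leq d/2 .
\end{equation}
So $\tau_d(c)$ decays faster than every power of $d$, uniformly on $\mathcal C(\mu)$. By truncating, centring and normalizing the variables, we satisfy the hypothesis of Lemma \ref{Up} for any $\tau'>0$, with $B$ depending on $\tau'$. We take $t=d^{-3}$ in (\ref{up}) and let, in this order, $\delta\to0$, $\tau'\to0$, $d\to\infty$ and $n\to\infty$.

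\smallskip

\textbf{B}. Let $\zeta_q$ be independent and uniform on $[-1,1]$, and let $\Sigma=\sum_q1/\mu_q$. For $R>0$ define $f$ by $f(0)=0$ and
\[
f'(x)=\P\Big(R+\sum_q\zeta_q/\mu_q>x\Big).
\]
If $F$ is bounded, the derivative of $x\mapsto\E F(x-\zeta_q/\mu_q)$ is bounded by $\mu_q\|F\|_\infty$. Hence $f$ is smooth and $|(f-{\rm id})^{(q)}|\leq\overline\mu_q1_{[R-\Sigma,\infty)}$ for $q\geq1$. So $\sup_qn_q/\overline\mu_q\to0$ as $R\to\infty$. Moreover $f$ is constant on $[R+\Sigma,\infty)$.

We apply Lemma \ref{Low} with $S(\widetilde c,z)=z_1$, with $p=\P(G_1\geq R+\Sigma)$, and with a value of $t$ such that $\vartheta>0$. Since $\mu_1>1$, we can fix $R$ so large that $c\in\mathcal C(\mu)$ for all small $\epsilon$. As $\epsilon\to0$ we have $\delta(c)\to0$, while the distance stays above $p\vartheta/5$. $\square$

\subsection{Optimal rates}

\begin{theorem}\label{Rates}
Let $\mu_q=Kq^s$ with $K>1$ and $0\leq s\leq1$, and let $\ell_s$ be as in (\ref{I8}).
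\begin{itemize}
\item[\textbf{A}.] If $Z,\overline Z\in\mathcal L(r,\varepsilon,B)$, there is $C$ such that $\Delta_{Z,\overline Z}(\mu,\delta)\leq e^{-\ell_s(\delta)/C}$ for all small $\delta$.
\item[\textbf{B}.] If $Z$ is a non Gaussian i.i.d.\ noise with $\E|Z_1|^3<\infty$, there is $C$ such that $\Delta_{Z,G}(\mu,\delta)\geq e^{-C\ell_s(\delta)}$ for all small $\delta$.
\end{itemize}
\end{theorem}

\textbf{Proof.} Put $\rho_n=\sum_{q\leq n}q^{-s}$ and $\nu=1/\max(1,2s)$. Then $\rho_n\asymp n^{1-s}$ and $\ell_s(\delta)=L^{\nu(2-2s)/(3-2s)}$ if $s<1$, while $\rho_n\asymp\log n$ if $s=1$.

\smallskip

\textbf{A}. Proposition \ref{Jet} gives $\pi_\mu(n)\leq Ce^{-\rho_n^2/C}$. In (\ref{tail}) we take $q+1=\lfloor(d/(2e^2K^2))^\nu\rfloor$, so that $\mu_{q+1}\leq\sqrt{d/2}/e$. We obtain
\[
\tau_d(c)\leq\sqrt d\,e^{-q-1}\leq Ce^{-d^\nu/C}.
\]
We use (\ref{up}) with $\tau'=0$, $d=\lfloor L/(2\log M)\rfloor$ and $t=e^{-\rho_n^2}/(nd^2)$. As long as $\log(2nd^2)\leq\rho_n^2$, it gives
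\[
\Delta_{Z,\overline Z}(\mu,\delta)\leq Ce^{-\rho_n^2/C}+C\exp\big(30n\rho_n^2-L^\nu/C\big).
\]
If $s<1$ we choose $n=\lfloor\theta L^{\nu/(3-2s)}\rfloor$ with a small constant $\theta$. If $s=1$ we choose $n=\lfloor L^{1/4}\rfloor$. In both cases the condition on $n$ holds for large $L$, we have $\rho_n^2\asymp\ell_s(\delta)$, and the second term is negligible.

\smallskip

\textbf{B}. We apply Lemma \ref{Low} to the functions $f_n$ of Lemma \ref{Flat} (with $\theta=1$), taking $\epsilon=e^{-n\rho_n^2}$ and $p=e^{-C\rho_n^2}$. For fixed $t$ and large $n$ we have $h\leq e^{-n\rho_n^2/2}$. Also $\sup_qn_q/\overline\mu_q\to0$.

If $s\leq1/2$ or $s=1$, we take $S(\widetilde c,z)=z_1$ and $t$ such that $\vartheta>0$. For large $n$ we obtain $c\in\mathcal C(\mu)$ with
\begin{equation}\label{ex}
\delta(c)\leq2e^{-n\rho_n^2/2},\qquad d_{TV}(S(c,Z),S(c,G))\geq e^{-C\rho_n^2}.
\end{equation}
If $1/2<s<1$, we take $t=1$ and the coefficients $\widetilde c$ of Lemma \ref{Prod}, with $m+1=\lfloor(n\rho_n^2/4)^{2s}\rfloor$. Then
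\[
N_q(\widetilde c)\leq(m+1)^{q/2}\leq(n\rho_n^2/4)^{sq}\leq(q!)^se^{n\rho_n^2/4}.
\]
So again $c\in\mathcal C(\mu)$ for large $n$ and the distance is at least $e^{-C\rho_n^2}$. This time $\delta(c)\leq\exp(-(n\rho_n^2)^{2s}/C)$.

In each case, let $n$ be the first integer for which the bound on $\delta(c)$ is at most $\delta$. Then $\rho_n^2\leq C\ell_s(\delta)$, and the proof is complete. $\square$

\medskip

We finally return to the geometric weights of Theorem \ref{Gauss}.

\begin{proposition}\label{Opt}
Let $Z\in\mathcal L(r,\varepsilon,B)$ be i.i.d.\ and non Gaussian, and let $K^2>M>1$. Consider the distance $d_{TV}(S(c,Z),S(c,G))$ on the class of the normalized $c$ with $K_M(c)\leq K$.
\begin{itemize}
\item[\textbf{A}.] For small $\delta$, its supremum under the constraint $\delta(c)\leq\delta$ lies between $e^{-C\sqrt L}$ and $e^{-\sqrt L/C}$.
\item[\textbf{B}.] It admits no bound of the form $C\delta(c)^a+w(\overline\kappa(c))$, where $a>0$ and $w$ is a non decreasing function such that $w(x)=o(x^p)$ as $x\to0$ for every $p$.
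\end{itemize}
\end{proposition}

\textbf{Proof.} By (\ref{N1}) the class is contained in $\mathcal C(\mu)$ with $\mu_q=K'\sqrt q$ for some $K'$. So Theorem \ref{Rates} gives the upper bound.

For the rest, we repeat the construction of (\ref{ex}) with $s=1/2$, so that $n\leq\rho_n^2\leq4n$. In Lemma \ref{Flat} we choose $\theta\leq1/2$ with $(M-1)\theta^2<1$. The resulting coefficients satisfy $N_1(c)\to1$ and $N_q(c)\leq Ce^{-n/C}\theta^q\sqrt{q!}$ for $q\geq2$. By (\ref{N1}), $K_M(c)^2\to M$, so they belong to the class for large $n$. Since $\varkappa_1=0$ and $\varkappa_m\leq3^{m/2}N_m(c)/\sqrt{m!}$, we have
\[
\overline\kappa(c)\leq Ce^{-n/C},\qquad\delta(c)\leq2e^{-n^2/2},\qquad d_{TV}(S(c,Z),S(c,G))\geq e^{-Cn}.
\]
This proves the lower bound in \textbf{A}, and also \textbf{B}. $\square$

\appendix

\section{Perturbations of the identity with a flat point}

\begin{lemma}\label{Flat}
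Let $s\in[0,1]$, $\theta\in(0,1]$ and $\rho_n=\sum_{q\leq n}q^{-s}$. There are a constant $C$ and smooth functions $f_n$ such that, for large $n$ and all $q\geq1$,
\begin{gather}
\|(f_n-{\rm id})^{(q)}(G_1)\|_2\leq Ce^{-(n\wedge\rho_n^2)/16}\,\theta^q(q!)^s,\label{F1}\\
\P\big(|f_n(G_1)|\leq e^{-n\rho_n^2}\big)\geq e^{-C\rho_n^2}.\label{F2}
\end{gather}
\end{lemma}

\textbf{Proof.} Write $\rho=\rho_n$ and note that $\rho\geq n^{1-s}$. We shall use
\begin{equation}\label{F3}
n^{aq}\leq16^q(q!)^ae^{n/16},\qquad0\leq a\leq1,
\end{equation}
which follows from $(n/16)^q\leq q!\,e^{n/16}$.

\smallskip

\textbf{Step 1: a zero of high order.} Let
\[
Q(x)=\sum_{j=0}^n\binom{2n}ju^j(1-u)^{2n-j},\qquad u=\sin^2\Big(\frac x{100\rho}\Big),\qquad x_0=50\pi\rho .
\]
For real $x$ we have $0\leq Q\leq1$ and $Q(x)\leq4^n(1-u)^n\leq|x-x_0|^{2n}$. For complex $x$ with $|x|\leq6\rho$ we have $|u|\leq1/100$, so $|1-Q|\leq4^n|u|^n(1+|u|)^n\leq e^{-n}$. It follows that
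\begin{equation}\label{F4}
|(1-Q)^{(q)}|\leq n^{sq}\ \mbox{ on }\R,\qquad|(1-Q)^{(q)}|\leq e^{-n}(en^s)^q\ \mbox{ on }[-5\rho,5\rho].
\end{equation}
The first bound is Bernstein's inequality, because the frequencies of the trigonometric polynomial $Q$ are at most $n/\rho\leq n^s$. It implies the second one if $q>n$. If $q\leq n$, Cauchy's inequality gives the bound $e^{-n}q!/\rho^q\leq e^{-n}n^{sq}$.

\smallskip

\textbf{Step 2: damping.} If $s\leq1/2$ we put $\Theta=1$. If $s>1/2$, with $\zeta_j$ independent and uniform on $[-1,1]$, we put
\[
\Theta(x)=\P\Big(\Big|x+\sum_{j\leq n}j^{-s}\zeta_j+\frac\rho{\sqrt n}G_1\Big|\leq3\rho\Big).
\]
Let the first $n$ derivatives act on the uniform densities and the others on the Gaussian density. The derivative of order $j$ of the latter has $L^1$ norm at most $n^{(s-1/2)j}\sqrt{j!}$. Since $n^{s-1/2}\sqrt j\leq(n+j)^s$, we get $|\Theta^{(q)}|\leq(q!)^s$ for all $q$.

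We may also let all the derivatives act on the Gaussian density. For $1-\Theta$ on $\{|x|\leq\rho\}$, and for $\Theta$ on $\{|x|\geq5\rho\}$, only the event $\{|G_1|\geq\sqrt n\}$ contributes. There the derivative of order $q$ is at most
\[
n^{(s-1/2)q}\sqrt{q!}\;\P(|G_1|\geq\sqrt n)^{1/2}\leq2\cdot16^q(q!)^se^{-n/8}.
\]

\textbf{Step 3: conclusion.} Let $F=1-\Theta Q=(1-\Theta)+\Theta(1-Q)$. Step 2, (\ref{F3}), (\ref{F4}) and Leibniz' rule give
\[
|F^{(q)}(x)|\leq C^{q+1}(q!)^s\times
\begin{cases}
e^{-n/16}+1_{\{|x|>\rho\}}&\mbox{if }s>1/2,\\
e^{-n/16}+e^{n/16}1_{\{|x|>5\rho\}}&\mbox{if }s\leq1/2 .
\end{cases}
\]
In the second case $\rho^2\geq n$. So in both cases there is a universal $C_0\geq1$ such that, for $0<\theta'\leq1$ and $q\geq0$,
\[
\|F^{(q)}(\theta'G_1)\|_4\leq C_0^{q+1}(q!)^se^{-(n\wedge\rho^2)/16}.
\]
Take $\theta'=\theta/(2C_0)$ and $f_n(x)=x-xF(\theta'x)$. Then (\ref{F1}) follows from the inequality of H\"older and Leibniz' rule. On the interval $\{|\theta'x-x_0|\leq e^{-\rho^2}\}$ we have $|f_n(x)|\leq|x|Q(\theta'x)\leq C\rho e^{-2n\rho^2}$. The Gaussian measure of this interval is at least $e^{-C\rho^2}$, which gives (\ref{F2}). $\square$

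\section{Series of high degree which detect the noise}

The construction below uses the phase transition for sums of long random products, familiar from the random energy model (see \cite{BBM}).

\begin{lemma}\label{Prod}
Let $Z$ be a non Gaussian i.i.d.\ noise with $\E|Z_1|^3<\infty$. There is $C$ such that, for large $m$, some normalized $\widetilde c$ with finite support and degree at most $m+1$ satisfies
\[
\delta(\widetilde c)\leq e^{-m/C},\qquad|\E e^{iS(\widetilde c,Z)}-\E e^{iS(\widetilde c,G)}|\geq1/3 .
\]
\end{lemma}

\textbf{Proof.} Let $w(x)=x^2\log x^2$. We claim that $\E w(a+Z_1)\neq\E w(a+G_1)$ for some $a\in\R$. Suppose not, and integrate the equality against a Schwartz function of $a$ whose Fourier transform is compactly supported in $\R\setminus\{0\}$. Away from the origin, the Fourier transform of $w$ is a non zero multiple of $|\xi|^{-3}$. So $Z_1$ and $G_1$ would have the same characteristic function, which is excluded.

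Fix such an $a$ and put $W(z)=(a+z)/\sqrt{1+a^2}$. The numbers $\E w(W(Z_1))$ and $\E w(W(G_1))$ are distinct, and they are non negative by Jensen's inequality. Choose $\lambda$ strictly between them and let $n=\lceil e^{\lambda m}\rceil$. Using distinct variables $z_{j,l}$, define
\[
S(\widetilde c,z)=\frac1{\sqrt n}\sum_{j=1}^nz_{j,0}\prod_{l=1}^mW(z_{j,l}).
\]
Then $\widetilde c$ is normalized and $\delta(\widetilde c)\leq n^{-1/2}\leq e^{-\lambda m/2}$.

Let $V$ be $Z$ or $G$. The variable $S(\widetilde c,V)$ is a sum of independent centred terms. For $|\theta|\leq1/2$, the sum of their absolute moments of order $2+2\theta$ is at most
\[
C\exp\big(m(\log\E|W(V_1)|^{2+2\theta}-\lambda\theta)\big).
\]
As $\theta\to0$, the factor of $m$ in the exponent is $\theta(\E w(W(V_1))-\lambda)+o(\theta)$. For one of the two noises it is negative for a small $\theta>0$, and Lyapunov's theorem gives convergence in law to $G_1$ as $m\to\infty$. For the other it is negative for a small $\theta<0$. In this case we use the inequality of von Bahr and Esseen \cite{BE}: $\E|\sum_jF_j|^p\leq2\sum_j\E|F_j|^p$ for independent centred $F_j$ and $1\leq p\leq2$. It gives convergence to $0$ in probability. Since $1-e^{-1/2}>1/3$, the lemma follows. $\square$

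\end{document}
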